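\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On Modular Group Algebras and Abelian Normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$. We prove that a finite abelian $p$-group with a group of operators is determined by its group algebra over $k$, together with the induced action. Using this, we prove that every finite $p$-group $G$ is determined by the pair of algebras $kA\subseteq kG$, where $A$ is any maximal abelian normal subgroup. The modular isomorphism problem for such pairs therefore has a positive answer, with no restriction on the class or the exponent. This includes the prime $2$, for which $kG$ alone does not determine $G$.
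\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $k$ be a field of characteristic $p>0$, and let $G$ and $H$ be finite $p$-groups. The \textit{modular isomorphism problem} asks whether $kG\cong kH$ implies $G\cong H$; see \cite{Ma} for its history. W. Deskins \cite{D} gave a positive answer for abelian groups. The answer is also positive for groups of class $2$ with elementary abelian derived subgroup when $k=\Fp$ \cite{Sa2}. Recent results cover groups of class $2$ with cyclic center \cite{KS}, and groups of odd order whose Jennings series has length at most $p$ \cite{T}. On the other hand, D. Garc\'ia-Lucas, L. Margolis, and \'A. del R\'io \cite{GMR} found counterexamples for $p=2$.

A maximal abelian normal subgroup $A$ of $G$ is its own centralizer. The group $G$ is described by the $G/A$-module $A$ and a class in $H^2(G/A,A)$. This separates the problem into two questions. The first is whether one can locate $kA$ inside $kG$. The second is whether, once this has been done, one can recover the module and the cohomology class.

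Over $\Z$ the second question causes no trouble. If $I$ is the augmentation ideal of $\Z A$, then $I/I^2\cong A$ naturally, and this underlies A. Whitcomb's theorem on metabelian groups \cite{Wh}. Over $\Fp$ the same construction gives only the Frattini quotient of $A$, and the arguments based on it, such as those in \cite{PS} and \cite{Sa2}, concern elementary abelian sections. The Frobenius map recovers each layer $A^{p^i}/A^{p^{i+1}}$ as a module, but it does not say how the layers fit together.

In this paper we settle the second question for all finite $p$-groups.

\begin{thm}\label{pairs}
Let $G$ and $H$ be finite $p$-groups with abelian normal subgroups $A$ and $B$. Assume that $C_G(A)$ is abelian, as is the case when $A$ is a maximal abelian normal subgroup. If there is an isomorphism of $k$-algebras $kG\to kH$ which carries $kA$ onto $kB$, then there is an isomorphism $G\to H$ which carries $C_G(A)$ onto $C_H(B)$.
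\end{thm}

The subalgebra $kA$ cannot be replaced here by the kernel of $kG\to k[G/A]$. Every isomorphism preserves this ideal when $A$ is the derived subgroup, and in the examples of \cite{GMR} the derived subgroup is cyclic with abelian centralizer. We do not address the first question above, and so we do not settle the unrestricted problem for odd $p$. What Theorem \ref{pairs} shows is that locating $kA$, up to an automorphism of $kG$, is the only obstacle.

The main step is to extend the theorem of Deskins to groups with operators.

\begin{thm}\label{operators}
Let $Q$ be any group, acting on the finite abelian $p$-groups $A$ and $B$. If there is a $Q$-equivariant isomorphism of $k$-algebras $kA\to kB$, then $A$ and $B$ are isomorphic as $Q$-modules.
\end{thm}

This becomes false, for every $p$, if the operators are allowed to be endomorphisms (Remark \ref{endos}). In particular, it cannot be proved by reconstructing $A$ from $kA$ in a way that is natural for all group homomorphisms.

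The same methods apply to extensions in which the action need not be faithful.

\begin{thm}\label{graded}
Let $G$ and $H$ be extensions of a finite group $Q$ by finite abelian $p$-groups. If $kG$ and $kH$ are isomorphic as $Q$-graded algebras, then there is an isomorphism $G\to H$ inducing the identity on $Q$.
\end{thm}

Passing to a limit in Theorem \ref{operators} gives a rigidity property of formal tori in characteristic $p$.

\begin{cor}\label{tori}
Let $Q$ act on finitely generated $\Z_p$-modules $M$ and $M'$. If the completed group algebras $k[[M]]$ and $k[[M']]$ are $Q$-equivariantly isomorphic, then so are $M$ and $M'$. In particular, two homomorphisms $Q\to GL_d(\Z_p)$ which become conjugate in the automorphism group of $k[[\Z_p^d]]\cong k[[x_1,\dots,x_d]]$ are conjugate in $GL_d(\Z_p)$.
\end{cor}

There are two ingredients in the proofs. The first is an equivariant retraction from the normalized units of $kA$ onto $A$. For $k=\Fp$ and no operators, such a splitting is known from R. Sandling's description of the unit group \cite{Sa1}. Ours is the constant term of the logarithmic derivative of a lift, that is, the identity component of the Dennis trace. It turns algebra homomorphisms into module homomorphisms, but need not respect composition. Using the integral logarithm of R. Oliver and M. Taylor \cite[Ch.~6]{O}, we show that the error factors through a module with a permuted set of generators and relations of the form $px=y$.

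The second ingredient is a structure theorem for these modules. They are equivariant versions of the simply presented groups of P. Crawley and A. Hales \cite{CH}. Our treatment is modeled on the reduction to irretractable trees by R. Hunter, F. Richman, and E. Walker \cite{HRW}.

Sections 2 and 3 develop these two ingredients. They are combined in Section 4 to prove Theorem \ref{operators} and Corollary \ref{tori}. Section 5 deals with extension classes, and contains the proofs of Theorems \ref{pairs} and \ref{graded}.

\section{Constant Terms of Logarithmic Derivatives}

The hypothesis of each of the three theorems says that a finite system of polynomial equations over $\Fp$ has a solution in $k$, the unknowns being the entries of a matrix and of its inverse. By the Nullstellensatz there is then a solution in a finite field. We therefore assume from now on, except in the proof of Corollary \ref{tori}, that $k$ is finite of degree $\kappa$ over $\Fp$. Let $W$ be its ring of Witt vectors, with Frobenius automorphism $\sigma$.

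By a \textit{$Q$-module} we mean a finite abelian $p$-group, written additively, on which $Q$ acts. The Krull--Schmidt theorem holds for these modules. For such an $A$, we write $[a]$ for the element of a group ring corresponding to $a\in A$, and put $\langle a\rangle=[a]-1$.

Let $I_A$ be the augmentation ideal of $W[A]$, let $U_A=1+I_A$, and let $V_A$ be the group of elements of $kA$ with augmentation $1$. Reduction modulo $p$, written $u\mapsto\bar u$, maps the group $U_A$ onto $V_A$ with kernel $1+pI_A$. Since $kA$ is local, every algebra homomorphism $kA\to kB$ sends $V_A$ into $V_B$.

Put $A_W=W\otimes A$ and $\Omega_A=W[A]\otimes A$, with tensor products over $\Z_p$. Note that $A_W\cong A^{\kappa}$ as a $Q$-module. We define $W$-linear maps
\[
d:W[A]\to\Omega_A,\qquad \omega:W[A]\to A_W,\qquad \tau:\Omega_A\to A_W
\]
as follows: $d[a]=[a]\otimes a$, $\omega[a]=a$, and $\tau$ takes the coefficient of $[0]$. Then $d$ is a derivation and $\tau d=0$.

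\begin{lemma}\label{retraction}
For $u\in U_A$ and $j\ge0$, the elements
\[
t_j(\bar u)=\tau(u^{p^j-1}du),\qquad r_A(\bar u)=\tau(u^{-1}du)
\]
depend only on $\bar u$, and they are equal for large $j$. The maps $t_j,r_A:V_A\to A_W$ are $Q$-equivariant, $r_A$ is a homomorphism, and
\[
r_A[a]=a,\qquad t_0=0,\qquad t_j(v^p)=p\,t_{j+1}(v).
\]
\end{lemma}

\begin{proof}
The polynomial $g(X,Y)=p^{-j}\big((X+pY)^{p^j}-X^{p^j}\big)$ has integer coefficients. Replacing $u$ by $u+py$ changes $u^{p^j-1}du$ by $d(g(u,y))$, which is killed by $\tau$. Thus $t_j$ is well defined. The powers $u^{p^j}$ converge $p$-adically to $1$, and $\Omega_A$ is killed by a power of $p$. Hence $t_j(\bar u)=\tau(u^{-1}du)$ for large $j$. The remaining statements follow from the definitions and the Leibniz rule.
\end{proof}

For a $Q$-equivariant algebra homomorphism $\phi:kA\to kB$, let $\phi_\flat:A_W\to B_W$ be the $W$-linear map with $\phi_\flat(a)=r_B(\phi[a])$. We want to compare $r_B\phi$ with $\phi_\flat r_A$.

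Let $\Phi$ be the ring endomorphism of $W[A]$ given by $\Phi(c[a])=\sigma(c)[pa]$. If $u\in U_A$, then $u^p/\Phi(u)\in1+pI_A$. The logarithm series maps $1+pI_A$ into $pI_A$, so we have a $Q$-equivariant homomorphism
\[
\Gamma:U_A\to I_A,\qquad \Gamma(u)=\frac1p\log\frac{u^p}{\Phi(u)}.
\]
If $u\in1+pI_A$, then $\Gamma(u)=(p-\Phi)(p^{-1}\log u)$. Thus $\Gamma$ induces a $Q$-homomorphism
\[
\gamma:V_A\longrightarrow K_A:=I_A/(p-\Phi)I_A .
\]

\begin{prop}\label{error}
Let $\phi:kA\to kB$ be a $Q$-equivariant algebra homomorphism. There is a $Q$-homomorphism $\theta:K_A\to B_W$ such that
\[
r_B\circ\phi=\phi_\flat\circ r_A+\theta\circ\gamma\quad\text{on }V_A.
\]
\end{prop}

\begin{proof}
Define an additive, $Q$-equivariant map $f_\phi:I_A\to B_W$ by the finite sum
\[
f_\phi(c\langle a\rangle)=\sum_{j\ge0}\sigma^j(c)\big(t_j(\phi[a])-r_B(\phi[a])\big).
\]
We claim that
\begin{equation}\label{formula}
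r_B(\phi(\bar u))=\phi_\flat(\omega(u))+f_\phi(\Gamma(u))\qquad\text{for all }u\in U_A.
\end{equation}
Granting this, apply it to both $\phi$ and the identity map of $kA$. We get
\[
r_B(\phi(\bar u))-\phi_\flat(r_A(\bar u))=(f_\phi-\phi_\flat f_{\mathrm{id}})(\Gamma(u)).
\]
Lemma \ref{retraction} gives $f_\phi(\Phi y)=pf_\phi(y)+p\,\phi_\flat(\omega(y))$ for $y\in I_A$. Hence $f_\phi-\phi_\flat f_{\mathrm{id}}$ vanishes on $(p-\Phi)I_A$, and it induces the required map $\theta$.

To prove (\ref{formula}), we lift $\phi$ after enlarging $A$. Choose $n\ge1$ with $p^nB=0$, so that $d$ is defined on $R=W[B]/p^n$. Take generators $a_1,\dots,a_l$ of $A$, and lift each $\phi[a_i]$ to an element $v_i\in R$ of augmentation $1$. Each $v_i$ has finite $p$-power order. Choose $m\ge n$ such that $p^mA=0$ and $v_i^{p^m}=1$ for all $i$, and put $M=(\Z/p^{m+1})^l$. Sending the basis of $M$ to the $a_i$, or to the $v_i$, defines a surjection $\pi:M\to A$ and a $W$-algebra homomorphism $\psi:W[M]\to R$. The reduction of $\psi$ modulo $p$ is $\phi\pi$.

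Lift $u$ to $w\in U_M$, and write $\Gamma(w)=\sum_x c_x\langle x\rangle$. Then $\Gamma(u)=\sum_xc_x\langle\pi x\rangle$. Let $\Phi$ act on $\Omega_M$ through the first factor, so that $d\Phi=p\,\Phi d$. Differentiating the definition of $\Gamma$ gives
\[
p\,d\Gamma(w)=p\,(1-\Phi)(w^{-1}dw).
\]
As $\Omega_M$ is free over $W/p^{m+1}$, it follows that
\[
d\Gamma(w)\equiv(1-\Phi)(w^{-1}dw)\pmod{p^m\Omega_M}.
\]
Let $\epsilon$ be the projection of $\Omega_M$ onto $W\otimes M$ given by the augmentation. It commutes with $\Phi$, and $\Phi$ is nilpotent on its kernel. We may thus apply $1-\epsilon$ to the last congruence and then invert $1-\Phi$. Since $\epsilon(w^{-1}dw)=\omega(w)$, the result is
\begin{equation}\label{expansion}
w^{-1}dw\equiv\omega(w)+\sum_x\sum_{j\ge0}\sigma^j(c_x)\big([x]^{p^j}-1\big)\otimes x\pmod{p^m\Omega_M}.
\end{equation}
Now define $\psi_*:\Omega_M\to\Omega_B$ by $\psi_*(y\otimes x)=\psi(y)\,\psi[x]^{-1}\,d\psi[x]$. This map kills $p^m\Omega_M$ and satisfies $\psi_*d=d\psi$. Applying $\tau\psi_*$ to (\ref{expansion}) gives (\ref{formula}), by Lemma \ref{retraction}.
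\end{proof}

\begin{cor}\label{summand}
If $kA$ and $kB$ are $Q$-equivariantly isomorphic, then $B^\kappa$ is isomorphic to a direct summand of $A^\kappa\oplus K_A^\kappa$.
\end{cor}

\begin{proof}
Let $\phi$ be such an isomorphism. For $b\in B$, Proposition \ref{error} gives
\[
b=\phi_\flat\big(r_A(\phi^{-1}[b])\big)+\theta\big(\gamma(\phi^{-1}[b])\big)\quad\text{in }B_W.
\]
Extending $W$-linearly, we see that the identity map of $B_W$ factors through the $Q$-module $A_W\oplus(W\otimes K_A)$.
\end{proof}

\section{Modules Presented by Forests}

Throughout this section $P$ is a finite $p$-group, and $H$ denotes a subgroup of $P$. Our aim is to describe the indecomposable summands of $K_A$ as a $P$-module.

\begin{defn}
A \textit{$P$-forest} is a finite $P$-set $X$ with a fixed point $0$ and a $P$-map $F:X\to X$, such that $F^nX=\{0\}$ for all large $n$. We let $T(X)$ be the $P$-module generated, as an abelian group, by $X$, with the base point as zero and with relations $px=Fx$.
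\end{defn}

The nonzero elements of $X$ are its \textit{vertices}. A vertex $x$ is a \textit{root} if $Fx=0$. A vertex $y$ \textit{lies over} $x$ if $F^iy=x$ for some $i\ge0$, and is a \textit{child} of $x$ if $Fy=x$. A \textit{tree} is a forest with exactly one root, and its \textit{height} is the largest $h$ with $F^hX\ne\{0\}$. The vertices lying over $x$, together with $0$, form a tree $X_x$ for the stabilizer $P_x$, once $Fx$ is redefined to be $0$.

Any module $A$ is a forest, with $Fa=pa$. Let $p^{o(a)}$ be the order of $a\in A$. The rule $c\langle a\rangle\mapsto\sigma^{o(a)}(c)\otimes a$ gives an equivariant isomorphism
\begin{equation}\label{K}
K_A\cong W\otimes T(A)\cong T(A)^\kappa .
\end{equation}

The relation matrix of $T(X)$ is triangular, so $T(X)$ has order $p^{|X|-1}$. By carrying, every element can be written as a sum $\sum c_xx$ over the vertices, with \textit{digits} $0\le c_x<p$. By counting, this expression is unique. We may therefore speak of the \textit{support} of an element. The following facts are now immediate.

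\begin{enumerate}[(i)]
\item An element is fixed by $H$ if and only if its digits are constant on $H$-orbits.
\item If $X'$ is a subforest, then $T(X')$ is the submodule of elements supported in $X'$. The quotient is $T(X/X')$, where $X/X'$ is obtained by collapsing $X'$ to $0$.
\item $p^iT(X)=T(F^iX)$.
\item $T(X)\cong\bigoplus_x\Ind_{P_x}^PT(X_x)$, where $x$ runs over representatives of the orbits of roots.
\end{enumerate}

\begin{defn}
Let $S$ be an $H$-tree with root $s$, and let $Z$ be an $H$-forest. Consider the $H$-maps $g$ from the vertices of $S$ to $Z$ which satisfy $g(Fy)=Fg(y)$ for all vertices $y\ne s$. We denote by $D_S(Z)$ the set of values $g(s)$ of these maps.
\end{defn}

If $S$ has height $h$, then $D_S(Z)\subseteq F^hZ$. If $Z$ is a module, then $D_S(Z)$ is a subgroup, and its formation is compatible with homomorphisms and direct sums.

We will use the following notation for any $H$-tree $S$ with root $s$. Let $s_1,\dots,s_n$ represent the $H$-orbits of children of $s$, let $H_i$ be the stabilizer of $s_i$, and let $S_i$ be the $H_i$-tree lying over $s_i$. Then
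\begin{equation}\label{recursion}
D_S(Z)=Z^H\cap\bigcap_{i=1}^nF\big(D_{S_i}(Z)\big).
\end{equation}
For a set $O$ of vertices of a forest $X$, write $\widehat O$ for their sum in $T(X)$.

\begin{lemma}\label{support}
Let $S$ be an $H$-tree and $X$ an $H$-forest. Let $D$ be either of the subgroups $D_S(T(X))$ and $pD_S(T(X))$.
\begin{enumerate}
\item An $H$-fixed element lies in $D$ if and only if $\widehat O\in D$ for every $H$-orbit $O$ in its support.
\item Whether $\widehat O\in D$ depends only on the $H$-set of vertices lying over $O$, and on the restriction of $F$ to those of them which are not in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be an $H$-orbit of vertices and let $j\ge1$. If $O$ consists of roots, then $p^j\widehat O=0$. Otherwise
\[
p^j\widehat O=p^{j-1+i}\,\widehat{FO},\qquad\text{where }p^i=|O|/|FO|.
\]
Repeating this, we find that $p\widehat O$ is either zero or equal to $\widehat{O'}$, where $O'=F^lO$ for some $l\ge1$. In the second case we write $O\to O'$. Whether $O\to F^lO$ holds can be read off from the numbers $|O|,|FO|,\dots,|F^lO|$.

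Suppose that a set $\mathcal O$ of orbits is closed under $\to$. In a nonnegative integer combination of the corresponding orbit sums, we can keep replacing $p\widehat O$ by $\widehat{O'}$ or $0$ until all coefficients are less than $p$. So these orbit sums generate exactly the group of $H$-fixed elements supported on the union of $\mathcal O$.

We now argue by induction on $|S|$. By (\ref{recursion}) and the induction hypothesis, an $H$-fixed element lies in $D_S(T(X))$ if and only if, for each $i$, every $H_i$-orbit in its support has its sum in $pD_{S_i}(T(X))$. This gives (1) and (2) for $D_S(T(X))$.

Next let $\mathcal O$ be the set of orbits whose sums lie in $D_S(T(X))$. Let $\mathcal O'$ be the set of all $O'$ such that $O\to O'$ for some $O\in\mathcal O$. Then $\mathcal O'\subseteq\mathcal O$, so $\mathcal O'$ is closed under $\to$, and its orbit sums generate $pD_S(T(X))$. Thus $pD_S(T(X))$ consists of the $H$-fixed elements supported on the union of $\mathcal O'$, which gives (1). Statement (2) follows because $O\to O'$ implies that $O$ lies over $O'$.
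\end{proof}

\begin{defn}
Let $y$ be a vertex of an $H$-tree $S$, other than the root. Let $S'$ be the subtree obtained by deleting all vertices which lie over the orbit $Hy$. We call $y$ \textit{redundant} if $Fy\in pD_{S_y}(T(S'))$.
\end{defn}

\begin{lemma}\label{split}
If $y$ is redundant, then $T(S)\cong T(S')\oplus T(S/S')$.
\end{lemma}

\begin{proof}
There is an $H_y$-map $g$ from the vertices over $y$ to $T(S')$ which commutes with $F$ away from $y$ and satisfies $pg(y)=Fy$. Extend it $H$-equivariantly to all the deleted vertices, and by the identity on $S'$. The resulting map respects the relations of $T(S)$, and so defines a retraction onto $T(S')$.
\end{proof}

We call a module \textit{absolutely indecomposable} if its endomorphism ring is local with residue field $\Fp$. We need Green's indecomposability theorem \cite{G} for modules which are not lattices, so we recall the argument.

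\begin{lemma}\label{green}
If $Y$ is an absolutely indecomposable $H$-module, then $\Ind_H^PY$ is absolutely indecomposable.
\end{lemma}

\begin{proof}
We may assume that $H$ is normal of index $p$. The ring
\[
\End_P(\Ind_H^PY)=\bigoplus_{x\in P/H}\Hom_H(Y,{}^xY)
\]
is graded by $P/H$. The homogeneous elements which are not isomorphisms span an ideal. This ideal is nilpotent, since it lies in the radical of $\End_H(\Ind_H^PY)$. The quotient by it is either $\Fp$ or $\Fp[t]/(t^p-c)$ with $c\in\Fp^\times$, and both are local with residue field $\Fp$.
\end{proof}

\begin{prop}\label{reduced}
If the $H$-tree $S$ has no redundant vertex, then $T(S)$ is absolutely indecomposable.
\end{prop}

\begin{proof}
We use induction on $|S|$. By Lemma \ref{support}(2), a vertex which is redundant in $S_i$ is also redundant in $S$. So by induction and Lemma \ref{green}, the modules $Y_i=\Ind_{H_i}^HT(S_i)$ are absolutely indecomposable. If $h_i$ is the height of $S_i$, then $p^{h_i}Y_i$ is the permutation module $\Fp[Hs_i]$.

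By (iii), the subgroup $\Z s$, of order $p$, is the last nonzero term of the series $p^iT(S)$. Thus each $f\in\End_H(T(S))$ acts on $s$ by a scalar $c\in\Fp$, and it induces an endomorphism of $T(S)/\Z s=\bigoplus_iY_i$ with components $f_{ji}:Y_i\to Y_j$. It suffices to show that $f$ is invertible when $c\ne0$. This will follow if every $f_{ii}$ is an isomorphism and no $f_{ji}$ with $j\ne i$ is one.

Fix $i$, and let $S'$ be obtained from $S$ by deleting the vertices over $Hs_i$. Separating digits, write
\[
f(s_i)=c_0s+\sum_jg_j,
\]
where $g_j$ is supported on the vertices over $Hs_j$. Since $f(s_i)\in D_{S_i}(T(S))$, Lemma \ref{support} shows that every $g_j$ lies in $D_{S_i}(T(S))$, and that $g_j\in D_{S_i}(T(S'))$ for $j\ne i$.

In particular $g_i\in p^{h_i}T(S)$, so $g_i$ is supported on $Hs_i$. Let $e\in\Fp$ be the sum of its digits. Then
\[
cs=pf(s_i)=es+p\sum_{j\ne i}g_j,
\]
so $(c-e)s\in pD_{S_i}(T(S'))$. As $s_i$ is not redundant, we have $e=c\ne0$. Now $f_{ii}$ acts by $e$ on the coinvariants of $\Fp[Hs_i]$. It is therefore not nilpotent, and so it is an automorphism.

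Suppose finally that $f_{ji}$ is an isomorphism for some $j\ne i$. Then $h_j=h_i$, the element $g_j$ is supported on $Hs_j$, and its image generates the module $\Fp[Hs_j]$. The sum of its digits is thus prime to $p$, so $pg_j$ is a nonzero multiple of $s$. This makes $s_i$ redundant, a contradiction.
\end{proof}

\begin{thm}\label{trees}
Let $X$ be a $P$-forest. Every indecomposable direct summand of $T(X)$ is isomorphic to $\Ind_H^PT(S)$ for some $H\le P$ and some $H$-tree $S$.
\end{thm}

\begin{proof}
We use induction on $|X|$ and the Krull--Schmidt theorem. By (iv) we may assume that $T(X)=\Ind_H^PT(S)$ for a tree $S$. If $S$ has no redundant vertex, this module is indecomposable by Proposition \ref{reduced} and Lemma \ref{green}. Otherwise Lemma \ref{split} expresses it as the direct sum of the modules of two smaller $P$-forests.
\end{proof}

\section{Abelian Groups with Operators}

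Corollary \ref{summand} gives no information about the summands described in Theorem \ref{trees}. We detect these by a separate invariant.

Let $Q$ be a finite group with a normal Sylow $p$-subgroup $P$. Let $H\le P$, and let $S$ be an $H$-tree of height $h$. For a $P$-module $A$, put
\[
E(A)=(p^hA/p^{h+1}A)_P,\qquad N(A)=\text{the image of $D_S(A)$ in $E(A)$},
\]
where the subscript $P$ denotes coinvariants. Both constructions commute with direct sums. If $A$ is a $Q$-module, then $E(A)$ is an $\Fp Q$-module.

\begin{lemma}\label{invariant}
If $kA$ and $kB$ are $Q$-equivariantly isomorphic, then there is a $Q$-isomorphism $E(A)\to E(B)$ carrying $N(A)$ onto $N(B)$.
\end{lemma}

\begin{proof}
Let $J$ be the augmentation ideal of $kA$, viewed as a forest with $Fu=u^p$. Then $J_h=F^hJ$ is the augmentation ideal of $k[p^hA]$, and we have the quotient map
\[
\pi:J_h\longrightarrow(J_h/J_h^2)_P\cong k\otimes E(A),\qquad \sum u_a[a]\mapsto\sum u_a\otimes a .
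\]
We claim that $\pi(D_S(J))$ spans $k\otimes N(A)$. The span contains $k\otimes N(A)$, because $a\mapsto\langle a\rangle$ is a map of forests $A\to J$.

For the reverse inclusion, let $u=\sum u_a[a]\in D_S(J)$. We show by induction on $|S|$ that every $a\in A^H$ with $u_a\ne0$ lies in $D_S(A)$. For each $i$, by (\ref{recursion}) we have $u=v^p$ for some $v\in D_{S_i}(J)$. Thus
\[
u_a=\sum_{pb=a}v_b^p .
\]
The $p$-group $H_i$ permutes the elements $b$ in this sum and fixes $v$, so its nontrivial orbits contribute zero. There is therefore an $H_i$-fixed $b$ with $pb=a$ and $v_b\ne0$. By induction $b\in D_{S_i}(A)$. As this holds for every $i$, we get $a\in D_S(A)$ from (\ref{recursion}). The nontrivial $H$-orbits in the support of $u$ contribute zero to $\pi(u)$, since $H$ acts trivially on $E(A)$. This proves the claim.

The pair $(k\otimes E(A),k\otimes N(A))$ has now been described in terms of the $Q$-algebra $kA$. Over $\Fp$ it is the direct sum of $\kappa$ copies of $(E(A),N(A))$. The Krull--Schmidt theorem holds for finite-dimensional $\Fp Q$-modules with a distinguished subspace, and the lemma follows.
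\end{proof}

\begin{proof}[Proof of Theorem \ref{operators}]
Replacing $Q$ by its image in $\Aut(A)\times\Aut(B)$, we may assume that $Q$ is finite. Conlon's induction theorem \cite[\S80]{CR} provides an integer $n\ge1$ and finite $Q$-sets $\Xi_1,\Xi_2$, all of whose stabilizers have a normal Sylow $p$-subgroup, such that
\[
\Z_p^n\oplus\Z_p[\Xi_1]\cong\Z_p[\Xi_2]
\]
as $\Z_pQ$-modules. Tensor this with $A$ and with $B$. By the Krull--Schmidt theorem, it suffices to show that $A$ and $B$ are isomorphic over each of these stabilizers. We may thus assume that $Q$ has a normal Sylow $p$-subgroup $P$.

Write $A\cong C\oplus A'$ and $B\cong C\oplus B'$, where $A'$ and $B'$ have no indecomposable summand in common. By Corollary \ref{summand}, every indecomposable summand of $B'$ is a summand of $K_A$. Similarly, every indecomposable summand of $A'$ is a summand of $K_B$. By (\ref{K}) and Theorem \ref{trees}, every indecomposable $P$-summand of $A'\oplus B'$ has the form $\Ind_H^PT(S)$.

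Suppose that $A'\oplus B'\ne0$, and let $p^{h+1}$ be its exponent. Define $E$ using this value of $h$. Let $\mathcal Y$ be the set of isomorphism classes of indecomposable $P$-summands of $A'\oplus B'$ which have exponent $p^{h+1}$. Then $E(Y)\cong\Fp$ for $Y\in\mathcal Y$, while $E$ vanishes on the other indecomposable summands.

For $Y,Y'\in\mathcal Y$, write $Y\preceq Y'$ if some $P$-homomorphism $Y\to Y'$ induces a nonzero map $E(Y)\to E(Y')$. This relation is reflexive and transitive. It is also antisymmetric, since an endomorphism of an indecomposable module is either nilpotent or invertible. Choose a maximal element $Y=\Ind_H^PT(S)$ of $\mathcal Y$. The tree $S$ has height $h$, and we use it to define $N$.

Let $Y'\in\mathcal Y$. The elements of $D_S(Y')$ lie in $p^hY'$, and so are killed by $p$. They are therefore exactly the images of the root under $H$-homomorphisms $T(S)\to Y'$, or equivalently under $P$-homomorphisms $Y\to Y'$. Hence $N(Y')\ne0$ if and only if $Y\preceq Y'$, that is, if and only if $Y'\cong Y$.

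Fix decompositions of $A'$ and $B'$ into indecomposable $P$-modules. Write $A'_{Y'}$ and $B'_{Y'}$ for the sums of the terms isomorphic to $Y'$. We have shown that $N(A')=E(A'_Y)$, whatever decomposition was chosen. Applying this to the translates of our decompositions gives
\begin{equation}\label{isotypic}
qN(A')=E(A'_{{}^qY}),\qquad qN(B')=E(B'_{{}^qY})\qquad(q\in Q).
\end{equation}

By Lemma \ref{invariant}, after cancelling $(E(C),N(C))$, there is a $Q$-isomorphism $\lambda:E(A')\to E(B')$ carrying $N(A')$ onto $N(B')$. These subspaces are nonzero, as $Y$ occurs in $A'$ or in $B'$. Let $L=\sum_qqN(A')$, a nonzero $Q$-submodule of $E(A')$.

For $Y'\in\mathcal Y$, every linear map $E(A'_{Y'})\to E(B'_{Y'})$ is induced by a $P$-homomorphism $A'_{Y'}\to B'_{Y'}$, given by a matrix of integers. So by (\ref{isotypic}) there is a $P$-homomorphism $g:A'\to B'$ such that $E(g)$ agrees with $\lambda$ on $L$. Its average
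\[
\tilde g=\frac1{[Q:P]}\sum_{q\in Q/P}q\,g\,q^{-1}
\]
is a $Q$-homomorphism with the same property. In the same way we find a $Q$-homomorphism $\tilde g':B'\to A'$ such that $E(\tilde g')$ agrees with $\lambda^{-1}$ on $\lambda(L)$.

The endomorphism $\tilde g'\tilde g$ induces the identity on $L$, so it is not nilpotent. By Fitting's lemma, $A'$ and $B'$ have a nonzero summand in common. This contradiction shows that $A'=B'=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tori}]
The algebra $k[M/p^nM]$ is the quotient of $k[[M]]$ by the ideal generated by the $p^n$-th powers of the elements of the maximal ideal. By Theorem \ref{operators}, the finite set of $Q$-isomorphisms $M/p^nM\to M'/p^nM'$ is therefore nonempty for every $n$. The inverse limit of these sets is nonempty, and any element of it is a $Q$-isomorphism $M\to M'$.
\end{proof}

\begin{remark}\label{endos}
Theorem \ref{operators} fails for endomorphisms. Let $A$ be free over $\Z/p^2$ on $a,b,z$. Let $e_1$ send $a$ to $z$, let $e_2$ send $b$ to $z$, and let each kill the other two generators. The triples
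\[
(e_1,\,e_2,\,e_1+e_2)\qquad\text{and}\qquad(e_1,\,e_2,\,e_1+(1+p)e_2)
\]
are not conjugate under $\Aut(A)$, since conjugation is additive. Now let $\phi$ be the automorphism of $kA$ which fixes $[a]$ and $[z]$ and satisfies
\[
\phi[b]=[b]\big(1+\langle a\rangle^{p-1}\langle b\rangle\big).
\]
It commutes with the algebra maps induced by $e_1$ and $e_2$. The algebra map induced by $e_1+e_2$ sends $\phi[b]$ to $[z](1+\langle z\rangle^p)=[(1+p)z]$. Thus the two triples of algebra maps are conjugate under $\phi$.
\end{remark}

\section{Extensions}

We now add a cohomology class to Theorem \ref{operators}.

\begin{prop}\label{classes}
Let $\phi:kA\to kB$ be a $Q$-equivariant isomorphism. Let $c\in H^2(Q,A)$ and $c'\in H^2(Q,B)$ be classes whose images in $H^2(Q,V_A)$ and $H^2(Q,V_B)$ correspond under $\phi$. Then there is a $Q$-isomorphism $A\to B$ which carries $c$ to $c'$.
\end{prop}

\begin{proof}
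Choose a $\Z_p$-linear map $W\to\Z_p$ sending $1$ to $1$. Combined with $r_A$ and $r_B$, it gives $Q$-equivariant retractions $\rho_A:V_A\to A$ and $\rho_B:V_B\to B$. Put $\alpha=\rho_B\phi|_A$ and $\beta=\rho_A\phi^{-1}|_B$. Then $\alpha_*c=c'$ and $\beta_*c'=c$.

Choose $n\ge1$ such that $e=(\beta\alpha)^n$ and $e'=(\alpha\beta)^n$ are idempotent. Then $\alpha$ maps $eA$ isomorphically onto $e'B$. By Theorem \ref{operators} and the Krull--Schmidt theorem, there is also an isomorphism $\eta:(1-e)A\to(1-e')B$. Since $e_*c=c$, the isomorphism $\alpha e+\eta(1-e)$ carries $c$ to $\alpha_*c=c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
Let $A$ and $B$ be the kernels of the two extensions, and let $\phi:kG\to kH$ be a graded isomorphism. Dividing each $\phi(g)$ by its augmentation, we may assume that $\phi$ preserves augmentations. The homogeneous elements of $kG$ with augmentation $1$ form an extension of $Q$ by $V_A$, whose class is the image of the class of $G$. The same holds for $H$, and $\phi$ identifies these two extensions. It also restricts to a $Q$-equivariant isomorphism $kA\to kB$. Now apply Proposition \ref{classes}.
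\end{proof}

An isomorphism as in Theorem \ref{pairs} is not assumed to be graded. We get around this by using the Brauer homomorphism, together with a variant of D. Coleman's argument on normalizers \cite{C}.

\begin{proof}[Proof of Theorem \ref{pairs}]
Use the given isomorphism to identify $\Lambda=kG=kH$ and $R=kA=kB$. Put $C=C_G(A)$ and $D=C_H(B)$. Let $Z$ be the centralizer of $R$ in $\Lambda$, and let $[R,\Lambda]$ be the span of all $rx-xr$ with $r\in R$ and $x\in\Lambda$. Then
\[
\mathfrak n=Z\cap[R,\Lambda]
\]
is a nilpotent ideal of $Z$.

The sums over the conjugation orbits of $A$ on $G$ form a basis of $Z$. The space $[R,\Lambda]$ consists of the elements whose coefficients add up to zero on each such orbit. Hence $\mathfrak n$ is spanned by the sums over the orbits of length greater than $1$. The same reasoning applies to $B$ and $H$, so
\begin{equation}\label{brauer}
kC\cong Z/\mathfrak n\cong kD .
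\end{equation}
In particular $D$ is abelian.

Let $U$ be the group of units of $\Lambda$ which have augmentation $1$ and normalize $R$. It contains $G$ and $H$, and it normalizes $Z$ and $\mathfrak n$. We claim that $U=G\,(U\cap Z)$. Let $u\in U$, and let $s$ be the automorphism of $R$ given by conjugation by $u$. Write $u=\sum u_gg$, where $g$ runs over a transversal of $A$ in $G$ and $u_g\in R$. The equation $ur=s(r)u$ gives
\[
u_g\,(grg^{-1})=s(r)\,u_g\qquad\text{for all }r\in R\text{ and all }g.
\]
Some $u_g$ has nonzero augmentation, and is then a unit of the commutative ring $R$. For this $g$ we have $s(r)=grg^{-1}$, so $g^{-1}u\in Z$. This proves the claim. In the same way $U=H\,(U\cap Z)$. Setting $Q=U/(U\cap Z)$, we obtain
\[
G/C\cong Q\cong H/D .
\]

Since $Z/\mathfrak n$ is commutative, the conjugation action of $U$ on it factors through $Q$, and the isomorphisms (\ref{brauer}) are $Q$-equivariant. The group $U/(1+\mathfrak n)$ is an extension of $Q$ by $(U\cap Z)/(1+\mathfrak n)$, which (\ref{brauer}) identifies with both $V_C$ and $V_D$. The maps from $G$ and $H$ to $U/(1+\mathfrak n)$ induce the identity on $Q$, and they restrict to the inclusions $C\to V_C$ and $D\to V_D$.

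The classes of $G$ in $H^2(Q,C)$ and of $H$ in $H^2(Q,D)$ therefore satisfy the hypothesis of Proposition \ref{classes}. So there is a $Q$-isomorphism $C\to D$ carrying one class to the other, and it extends to an isomorphism $G\to H$.
\end{proof}

\end{document}
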